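\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathit{OPT}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\inter}{int}

\title{Multiple Traveling Salesmen with Prescribed Endpoints\\ in Fixed-Parameter Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In General $k$-ATSPP, also called Asymmetric Multi-Path TSP, the input is an asymmetric metric on $n$ nodes together with $k$ pairs $(s_i,t_i)$. One seeks an $s_i$--$t_i$ path for every pair so that all nodes are visited at minimum total cost. Friggstad showed that no approximation is possible for unbounded $k$ unless P = NP, and asked about constant $k$. Recent algorithms answer his question, but the exponent of $n$ in their running times grows with $k$. This is so even for deciding whether there is a solution of cost zero.

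We remove $k$ from the exponent. We give a deterministic $O(k^2)$-approximation whose running time is a function of $k$ times a fixed polynomial in the input size. In particular, covering a digraph by $k$ walks with prescribed ends is fixed-parameter tractable. So is extending a partial assignment to a partition of a poset into $k$ chains, when the parameter is $k$ plus the number of assigned elements.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ nodes with nonnegative integer distances $d(u,v)$ that obey the triangle inequality but need not be symmetric. An instance of \emph{General $k$-ATSPP} also specifies pairs $(s_1,t_1),\dots,(s_k,t_k)$. A solution sends salesman $i$ along a path from $s_i$ to $t_i$, and every node must be visited by some salesman. We write $\OPT$ for the least total cost of a solution.

The pairing of the endpoints is the source of the difficulty. Take any digraph, and set $d(u,v)=0$ if $u$ reaches $v$ and $d(u,v)=1$ otherwise. An approximation algorithm with any ratio must then decide whether $k$ walks with the given ends can cover the digraph. If the salesmen could exchange destinations, this would be a flow problem, closely related to Dilworth's theorem. With the pairing it is NP-hard \cite{friggstad}.

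The natural algorithm sweeps through the digraph while remembering the position of every salesman, which takes time $n^{O(k)}$. Disjoint paths in acyclic digraphs are found by the same kind of sweep, and that problem is W[1]-hard \cite{slivkins}. We show that covering behaves differently.

\subsection{Related Work}

Svensson, Tarnawski and V\'egh \cite{stv} gave the first constant-factor approximation for the Asymmetric Traveling Salesman problem (ATSP). The factor was lowered in \cite{tv,vygen}, and Hajiaghayi and Yun \cite{hy} recently brought it below $12.27$.

Friggstad \cite{friggstad} introduced General $k$-ATSPP and approximated it within $O(\log n)$ for $k=2$. He proved that deciding whether $\OPT=0$ is NP-hard. Under the Exponential Time Hypothesis, his reduction excludes polynomial time already for polylogarithmic $k$. He asked for an $O(f(k)\log n)$-approximation that runs in polynomial time for each constant $k$.

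Christalla and Traub \cite{ct} answered this with an $O(k)$-approximation in time $n^{O(k)}$. Li \cite{li} showed that, for constant $k$ and $\epsilon$, an $\alpha$-approximation for ATSP gives an $(\alpha+\epsilon)$-approximation. Both use dynamic programs whose states record nodes for all the salesmen, so their exponents grow with $k$. We know of no earlier fixed-parameter algorithm, even for the case $\OPT=0$.

Several of our ingredients are borrowed. We start from $O(k)$ cheap paths with arbitrary ends, and we finish by joining their pieces inside strong components. Both steps follow Feige and Singh \cite{fs} and Christalla and Traub \cite{ct}. We use the natural order on maximum antichains, which goes back to Dilworth \cite{dilworth60}. We choose cuts by growing balls, as in Seymour's work \cite{seymour}; Li \cite{li} also cuts along distance levels. Our final search is a special case of the algorithm of Jeavons and Cooper \cite{jc} for constraints on ordered domains.

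\subsection{Our Results}

By \emph{fixed-parameter time} we mean $g(k)$ times a polynomial in the input size, where $g$ is computable and the polynomial does not depend on $k$.

\begin{theorem}\label{thm:main}
General $k$-ATSPP has a deterministic $O(k^2)$-approximation that runs in fixed-parameter time.
\end{theorem}

For instances of cost zero the algorithm is exact. This gives an algorithmic version of Dilworth's theorem with prescribed elements.

\begin{corollary}\label{cor:cover}
The following problems are fixed-parameter tractable.
\begin{enumerate}
\item[(a)] Given a digraph and $k$ pairs of nodes, decide whether there are walks joining the pairs that together visit all nodes. The parameter is $k$.
\item[(b)] Given a poset in which $p$ elements have colors from $\{1,\dots,k\}$, decide whether the coloring extends to all elements so that each of the $k$ color classes is a chain. The parameter is $k+p$.
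\end{enumerate}
\end{corollary}

The dependence of the ratio on $k$ can also be traded for an arbitrarily slow dependence on $n$. For example, the ratio $O(f(k)\log n)$ in Friggstad's question can be achieved with $f(k)=1$ in fixed-parameter time.

\begin{corollary}\label{cor:slow}
Let $r(n)\ge 1$ be computable, nondecreasing and unbounded. General $k$-ATSPP has an $r(n)$-approximation that runs in fixed-parameter time.
\end{corollary}

The improvement over \cite{ct,li} is in the running time. Our ratio $O(k^2)$ is weaker than theirs, and our function $g$ is triply exponential.

The proof starts with a cover of the nodes by $w=O(k)$ \emph{lanes} that ignore the endpoints. We show that some good solution follows these lanes everywhere except in a bounded number of regions, and that each such region can be covered cheaply by $w-1$ lanes. Recursing gives a solution made of a bounded number of lane segments. Guessing their ends would again put $k$ in the exponent. Instead, we enlarge the regions to members of a few ordered families that can be computed in advance. The conditions on the ends then become monotone, and a single sweep finds them.

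Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:cons} derives the corollaries, and Section \ref{sec:future} lists open problems. Two routine proofs are in the appendix.

\section{A Fixed-Parameter Approximation for General $k$-ATSPP}\label{sec:main}

Fix a number $\Lambda>0$. We describe an algorithm that either fails or returns a solution of cost $O(k^2)\Lambda$, and that does not fail if $\OPT\le\Lambda$.

\subsection{Preliminaries}

Replace the $2k$ terminals by new copies of them, at distance zero from the originals in both directions. This leaves $\OPT$ unchanged. Let $U$ be the set of original nodes. By shortcutting, some optimal solution has paths whose inner nodes partition $U$.

We use the following result of \cite{stv}. For some integer constant $\alpha$, one can find in polynomial time a closed spanning walk of a strongly connected digraph with nonnegative costs whose cost is at most $\alpha$ times the minimum. Put $\ell=2\alpha k$. The next two lemmas are proved in Appendix \ref{app}. For an arc set $F$, we write $d(F)$ for its total cost.

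\begin{lemma}\label{lem:initial}
If $\OPT\le\Lambda$, then in polynomial time we can partition $U$ into at most $\ell$ paths of total cost at most $2\alpha\Lambda$.
\end{lemma}

Let $F_0$ be the arc set of these paths. It suffices to find a cheap superset of $F_0$ in which the salesmen can be routed, however often they use each arc.

\begin{lemma}\label{lem:realize}
Suppose we are given an arc set $F\supseteq F_0$ and an $s_i$--$t_i$ walk in $F$ for each $i$, and these walks together visit all nodes. Then in polynomial time we can find a solution of cost at most $(k+\ell+2)\,d(F)$.
\end{lemma}

Let $d_F$ be the shortest path distance obtained by making the arcs of $F$ free. To \emph{buy} a pair $(u,v)$ is to add to $F$ the arcs of a shortest $u$--$v$ path under these costs. This raises $d(F)$ by at most $d_F(u,v)$.

\begin{definition}
A \emph{box} $B$ consists of an arc set $F(B)\supseteq F_0$ and one or more disjoint nonempty sequences of nodes of $U$, its \emph{lanes}. Every node of a lane must reach its successor by a path in $F(B)$. The nodes of $B$ are the nodes on its lanes. A \emph{segment} of $B$ is a nonempty interval of a lane.
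\end{definition}

The paths of Lemma \ref{lem:initial}, with the arc set $F_0$, form the \emph{root box} $B_0$. We picture lanes as running upward.

Pad lane $j$ of a box $B$ with a dummy entry $\bot_j$ at the bottom and a dummy entry $\top_j$ at the top. A \emph{gap} $e$ is a pair of consecutive entries of a padded lane, with lower entry $e^-$ and upper entry $e^+$. The \emph{gap graph} $\Gamma$ of $B$ has the gaps as its vertices, and has two kinds of arcs.
\begin{itemize}
\item A \emph{step}, of length zero, leads from each gap to the next higher gap of its lane.
\item A \emph{jump}, of length $d_{F(B)}(e^-,f^+)$, leads from $e$ to $f$ whenever these gaps are on different lanes and neither $e^-$ nor $f^+$ is a dummy.
\end{itemize}
A jump describes a salesman who abandons one lane at $e$ and takes over another at $f$.

A \emph{transversal} $a$ chooses one entry $a_j$ from each padded lane. A gap $e$ of lane $j$ is \emph{above} $a$ if $e^-$ is $a_j$ or higher. Otherwise it is \emph{below} $a$.

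A \emph{block} $Z$ is a nonempty set of gaps that meets every lane in a possibly empty interval. Its \emph{interior} $\inter(Z)$ is the set of nodes both of whose gaps lie in $Z$. We let $\diam(Z)$ be the largest distance in the induced graph $\Gamma[Z]$, taken over ordered pairs. A sequence of disjoint blocks is \emph{ordered} if, on every lane, the gaps of earlier blocks are lower than those of later blocks.

The number of objects we need is bounded by the following function. Put $\mu(0,K)=0$, and for $w\ge1$ put
\begin{equation}\label{eq:size}
\mu(w,K)=1+2K+K'+N\mu(w-1,K'),
\quad\text{where } N=(K+2)^w,\ \ K'=(K+5w)N.
\end{equation}
Set $M=\mu(\ell,k)$. Each of the $\ell$ levels of the recurrence raises $K+2$ to a power $O(\ell)$, so $M\le 2^{k^{O(k)}}$.

A \emph{code} is a sequence $\sigma\in\{1,\dots,5M\}^s$ with $1\le s\le 4+\lceil\log_2M\rceil$. We define $\price(\sigma)=32\Lambda/2^s$. The next lemma supplies the ordered families mentioned in the introduction.

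\begin{lemma}\label{lem:children}
Given a box $B$ and a code $\sigma$, one can deterministically compute an ordered partition $\Pi_\sigma(B)$ of the gaps into blocks, and a box $B'$ for each of its blocks $Z$ with nonempty interior. The time is polynomial in $M$ and the input size, and the following hold.
\begin{enumerate}
\item[(a)] The box $B'$ has node set $\inter(Z)$ and fewer lanes than $B$. Also $F(B')\supseteq F(B)$ and $d(F(B')\setminus F(B))\le\price(\sigma)$.
\item[(b)] Let $Y_1,\dots,Y_m$ be disjoint blocks of $B$ with $m\le M$ and $\sum_i\diam(Y_i)\le2\Lambda$. Then there are at most $m$ disjoint blocks $Z$, each belonging to some $\Pi_{\sigma(Z)}(B)$, such that every $Y_i$ lies in one of them and
\[
\price(\sigma(Z))\le 16\sum_{Y_i\subseteq Z}\diam(Y_i)+\frac{2\Lambda}{M}.
\]
\end{enumerate}
\end{lemma}

We call the boxes $B'$ the \emph{$\sigma$-children} of $B$. They are node-disjoint and inherit the order of $\Pi_\sigma(B)$. The nodes of a child on one lane of $B$ form an interval, the \emph{trace} of the child on that lane. Lemma \ref{lem:children} is proved in Section \ref{sec:children}.

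\subsection{The Algorithm}

The algorithm looks for a solution with the following short description.

\begin{definition}
A \emph{plan} on a box $B$ consists of a rooted tree of boxes and some lists of segments of these boxes. The root is $B$. Every other box carries a code $\sigma$ and is a $\sigma$-child of its parent. For every box in the tree, each of its lanes must be a concatenation of segments of that box that occur in the lists and traces of its children in the tree.

Two consecutive segments in a list form a \emph{link} $(x,y)$, where $x$ is the last node of the first segment and $y$ is the first node of the second. The \emph{length} of the link is $d_F(x,y)$, where $F$ is the arc set of the box of the second segment. The \emph{price} of the plan is the sum of the prices of its codes. Its \emph{size} is the number of boxes plus the number of list entries.
\end{definition}

A \emph{complete plan} is a plan on $B_0$ with $k$ possibly empty lists, in which $s_i$ is put in front of list $i$ and $t_i$ is put behind it. This creates further links. A link into $t_i$ is measured in $d_{F_0}$, and terminals do not count toward the size.

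\begin{theorem}\label{thm:plan}
If $\OPT\le\Lambda$, there is a complete plan of size at most $M$, price at most $(32\ell+2)\Lambda$, and total link length at most $3\Lambda$.
\end{theorem}

The proof is in Section \ref{sec:plan}. We cannot enumerate plans, so we enumerate what remains of a plan when all names of nodes and boxes are erased. A \emph{pattern} records:
\begin{itemize}
\item the shape of the tree, its codes, and the number of lanes of each box;
\item the $k$ lists, giving for each segment its vertex $\tau$ of the tree and its lane number;
\item for both ends of each segment, a \emph{type}, which is the sequence of lane numbers of that node in the boxes from the root down to $\tau$;
\item for each lane of each box, the sequence of segments and children with nonempty trace that make up the lane;
\item for each link, a \emph{budget}, which is a nonnegative integer multiple of $\Lambda/(M+k)$.
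\end{itemize}
We only consider patterns of size at most $M$, price at most $(32\ell+2)\Lambda$, and total budget at most $4\Lambda$. There are $2^{M^{O(1)}}$ of them. A complete plan \emph{fits} a pattern if it has the recorded data and no link is longer than its budget.

\begin{lemma}\label{lem:search}
Given a pattern, in time polynomial in $M$ and the input size we can either conclude that no complete plan fits it, or find an arc set $F$ and walks as in Lemma \ref{lem:realize} with $d(F)\le(2\alpha+32\ell+6)\Lambda$.
\end{lemma}

\begin{algorithm}[ht]
\caption{General $k$-ATSPP with a guess $\Lambda$.}\label{alg}
\begin{algorithmic}[1]
\State Compute $B_0$ by Lemma \ref{lem:initial}; fail if the bounds of that lemma are violated
\For{each pattern}
  \State Run the search of Lemma \ref{lem:search}\label{step:search}
  \If{it finds an arc set $F$}
    \State \Return the solution obtained from $F$ by Lemma \ref{lem:realize}
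  \EndIf
\EndFor
\State Fail
\end{algorithmic}
\end{algorithm}

Granting the statements above, we obtain the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every solution returned by Algorithm \ref{alg} costs at most
\[
(k+\ell+2)(2\alpha+32\ell+6)\Lambda\le Ck^2\Lambda
\]
for a constant $C$. If $\OPT\le\Lambda$, take the plan of Theorem \ref{thm:plan}. It has at most $M+k$ links, so rounding their lengths up gives budgets of total at most $4\Lambda$. The plan therefore fits one of our patterns, and the algorithm does not fail.

Run the algorithm with $\Lambda=1/(2Ck^2)$, and then with $\Lambda=1,2,4,\dots$, stopping at the first success. If $\OPT=0$, the first run returns a solution of cost less than one, and hence of cost zero. Otherwise we stop with $\Lambda\le2\,\OPT$. The running time is $2^{2^{k^{O(k)}}}$ times a fixed polynomial.
\end{proof}

\subsection{The Search in Step \ref{step:search}}

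Consider variables with finite, totally ordered domains. Call a binary constraint $R(\xi,\eta)$ \emph{monotone} if it stays true when $\xi$ is decreased. A system of monotone constraints can be solved in time polynomial in its size, as follows \cite{jc}. Start with every variable at its least value. While some $R(\xi,\eta)$ is violated, raise $\eta$ to its next value. Give up if a domain is empty or exhausted.

To see that this is correct, fix any solution. We claim that the current values never exceed it. Indeed, if $\eta$ has reached its value in the solution and $\xi$ has not passed its own, then $R(\xi,\eta)$ holds, so $\eta$ is not raised.

A constraint $\phi(\xi)\le\psi(\eta)$ is monotone whenever $\phi$ is nondecreasing. Thus an equation between two nondecreasing functions is a pair of monotone constraints. A condition on a single variable is imposed by restricting its domain.

\begin{proof}[Proof of Lemma \ref{lem:search}]
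For each vertex $\tau$ of the tree we compute an ordered family $\mathcal B_\tau$ of boxes. At the root it is $\{B_0\}$. At a vertex with code $\sigma$, it consists of all $\sigma$-children of all boxes in the family of the parent vertex. These are ordered first by parent box and then by their order as children. The boxes of $\mathcal B_\tau$ are node-disjoint, so there are at most $n$ of them.

For a node $v$ in one of these boxes, let $B_\tau(v)$ be that box. Let $\kappa_\tau(v)$ be the pair consisting of $B_\tau(v)$ and the position of $v$ on its lane. We compare such pairs lexicographically.

For each $\tau$ we introduce a variable $\beta_\tau$ with domain $\mathcal B_\tau$. For each end of each segment at $\tau$ we introduce a variable whose domain is the set of nodes of the prescribed type in the boxes of $\mathcal B_\tau$, ordered by $\kappa_\tau$. Terminals are variables with a single value. The domains of segment ends have the following property:
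\begin{equation}\label{eq:reach}
v\le v'\quad\Longrightarrow\quad v\text{ reaches }v'\text{ in }F(B_\tau(v)).
\end{equation}
To check this, go from the root toward $\tau$, and take the last vertex at which $v$ and $v'$ are in the same box. They have the same type, so they are on the same lane of that box. If this vertex is $\tau$, then $v$ is not higher than $v'$ by definition. Otherwise $v$ is in an earlier child than $v'$, and so it is lower. Arc sets only grow on the way to $\tau$, which gives \eqref{eq:reach}.

We impose four groups of constraints.
\begin{enumerate}
\item Each $\beta_\tau$ has the prescribed number of lanes. If $\tau$ is not the root, then $\beta_\tau$ has a nonempty trace on each lane for which the pattern lists it, and its parent box is the box chosen at the parent of $\tau$.

\item The ends $x,y$ of a segment at $\tau$ satisfy $B_\tau(x)=\beta_\tau=B_\tau(y)$ and $\kappa_\tau(x)\le\kappa_\tau(y)$.

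\item Let $I_1,\dots,I_q$ be the segments and traces listed for a lane at $\tau$. Then $I_1$ starts at the first node of its lane, $I_q$ ends at the last node of its lane, and
\[
\kappa_\tau(\text{first node of }I_{h+1})\le\kappa_\tau(\text{last node of }I_h)+1
\qquad(1\le h<q).
\]
Here $+1$ acts on the position.

\item Consider a link $(x,y)$ with budget $\gamma$. Let $F_y=F(B_\tau(y))$ if $y$ starts a segment at $\tau$, and $F_y=F_0$ if $y$ is a terminal. We require that some $x'\ge x$ in the domain of $x$ satisfies $d_{F_y}(x',y)\le\gamma$.
\end{enumerate}
The parent map and the maps $B_\tau$ and $\kappa_\tau$ are nondecreasing. So is the map that sends a child to $\kappa_\tau$ of the first node of its trace on a given lane. Hence groups 1--3 consist of domain restrictions and monotone constraints. Group 4 is monotone in $x$ by its form. We can therefore solve the system. A complete plan that fits the pattern gives a solution, with $x'=x$ in group 4.

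Conversely, take any solution. Start with $F=\bigcup_\tau F(\beta_\tau)$ and buy the pair $(x',y)$ of each link. By Lemma \ref{lem:children}(a), $d(F)$ is at most $d(F_0)$ plus the price plus the total budget. This is the required bound.

Each segment can be traversed by a walk in $F$. So can each link, since $x$ reaches $x'$ by \eqref{eq:reach}. Thus list $i$ gives an $s_i$--$t_i$ walk in $F$. By groups 1--3, every node of $\beta_\tau$ lies in a listed segment or in the box chosen at a child of $\tau$. Induction from the leaves shows that the walks visit all of $U$.
\end{proof}

\subsection{Constructing the Children of a Box}\label{sec:children}

We now prove Lemma \ref{lem:children}. Let $B$ have $w$ lanes.

We first describe how to \emph{carve} a block $Z$ at scale $\theta$ with offset $t\in(0,\theta]$. Put $S_0=\emptyset$. In round $i\ge1$, let $R_i(u)$ be the set of gaps whose distance from $S_{i-1}$ in $\Gamma[Z]$ is at most $u$.
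\begin{itemize}
\item If $R_i(\theta)\ne S_{i-1}$, set $S_i=R_i(\theta)$.
\item Otherwise, take the first lane that meets $Z\setminus S_{i-1}$. Let $g_i$ be its highest gap in $Z\setminus S_{i-1}$, and set $S_i=S_{i-1}\cup\{g_i\}$.
\end{itemize}
Stop when $S_q=Z$. The sets $S_i$ do not depend on $t$.

Steps have length zero, so all these sets are closed upward along the lanes within $Z$. Also $R_i(t)\subseteq S_i\subseteq R_{i+1}(t)$, with $R_1(t)=\emptyset$ and $R_{q+1}(t)=Z$. Hence the nonempty sets
\[
Z_i=R_{i+1}(t)\setminus R_i(t),
\]
listed by decreasing $i$, form an ordered partition of $Z$ into blocks. These are the \emph{parts} of the carving.

\begin{lemma}\label{lem:shrink}
For each part $Z_i$, one can add arcs of cost at most $2\theta$ to $F(B)$ so that $\inter(Z_i)$ can be partitioned into at most $w-1$ lanes. This takes polynomial time.
\end{lemma}
\begin{proof}
If the interior misses a lane of $B$, no arcs are needed. Suppose it meets every lane. Let $f$ be the lowest gap of $Z_i$ on the first lane. It is within distance $\theta$ of $S_i$. So there is a path of length at most $2\theta$ to $f$ from a gap $e$, where either $e\in S_{i-1}$ or $e=g_i$. In both cases $e$ is at least as high as every gap of $Z_i$ on its lane. Buy the pairs that correspond to the jumps of this path.

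Let $a$ be any transversal of nodes of $\inter(Z_i)$. The path starts above $a$ and ends below it. Steps go upward, so some jump leads from above $a$ to below $a$, say from lane $j$ to lane $j'\ne j$. After the purchase, $a_j$ reaches $a_{j'}$.

Nodes on a common lane are comparable under reachability, so the interior now has no $w$ pairwise incomparable nodes. By Dilworth's theorem \cite{dilworth50}, applied after identifying mutually reachable nodes, it can be partitioned into at most $w-1$ chains. Such a partition can be found by bipartite matching.
\end{proof}

\begin{lemma}\label{lem:offset}
Suppose at most $M$ blocks inside $Z$ are given, with total diameter at most $\theta/4$. Then for some $h\in\{1,\dots,5M\}$, carving with offset $h\theta/(5M)$ places each of them inside a single part.
\end{lemma}
\begin{proof}
Fix a given block $Y$, and let $\rho_i$ be the distance from $S_{i-1}$ to $Y$ in $\Gamma[Z]$. The set $R_i(t)$ can contain some but not all of $Y$ only if
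\[
\rho_i\le t<\rho_i+\diam(Y).
\]
Once $\rho_i\le\theta$, the set $S_i$ meets $Y$, and all later values of $\rho$ are zero. So the offsets that split $Y$ lie in two intervals of length $\diam(Y)$.

Altogether we exclude at most $2M$ intervals of total length at most $\theta/2$. They contain at most $5M/2+2M<5M$ of the candidate offsets.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:children}]
Put $\theta_r=16\Lambda/2^r$. For $\sigma=(h_1,\dots,h_s)$, start with the block of all gaps. For $r=1,\dots,s$, carve every current block at scale $\theta_r$ with offset $h_r\theta_r/(5M)$. The result is $\Pi_\sigma(B)$. Since $\price(\sigma)=2\theta_s$, Lemma \ref{lem:shrink} gives (a).

For (b), write $D(Z)=\sum_{Y_i\subseteq Z}\diam(Y_i)$. We process a block $Z$ at level $r$ only if $D(Z)\le\theta_r/4$. This holds for the block of all gaps at level one. To process $Z$, choose $h_r$ by Lemma \ref{lem:offset} and carve. Discard the parts that contain no $Y_i$. Keep a remaining part $Z'$ if $D(Z')>\theta_r/8$ or $r=4+\lceil\log_2M\rceil$. Otherwise process it at level $r+1$.

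The kept blocks are disjoint, each contains some $Y_i$, and every $Y_i$ lies in one of them. The offsets chosen on the way to a kept block $Z'$ form its code. Its price $2\theta_r$ is at most $16D(Z')$ in the first case, and at most $2\Lambda/M$ in the second.
\end{proof}

\subsection{The Existence of a Cheap Plan}\label{sec:plan}

The next lemma makes a given set of paths follow the lanes, except inside a few blocks of small total diameter. A path here is any sequence of distinct nodes. Costs in the lemma are measured in $d_{F(B)}$, so segments of $B$ are free.

\begin{lemma}\label{lem:untangle}
Let $B$ have at most $w$ lanes, and let at most $K$ paths of total cost $b$ partition its nodes. Put $N=(K+2)^w$. There are disjoint blocks $Y_1,\dots,Y_m$ with $m<N$, and a partition of the nodes of $B$ into at most $(K+3w)N$ \emph{pieces}, with the following properties.
\begin{enumerate}
\item[(a)] $\sum_r\diam(Y_r)\le2b$.
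\item[(b)] Each piece is a segment of $B$, or a subpath of a given path contained in some $\inter(Y_r)$.
\item[(c)] Let $b'$ be the total cost of the pieces. The pieces can be distributed into lists, one for each given path $P$, so that the following holds. Put a copy of the first node of $P$ in front of its list and a copy of the last node behind it. Then the connections between consecutive list entries cost at most $3(b-b')$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the digraph on the entries of the padded lanes that consists of the upward lane arcs, at cost zero, and the arcs of the given paths. Reachability and strong components refer to $G$. An \emph{antichain} is a transversal in which no entry reaches another. A jump from $e$ to $f$ is \emph{realized} if $e^-$ reaches $f^+$.

A transversal $a$ is an antichain if and only if no realized jump leads from above $a$ to below $a$. Such a jump clearly makes one entry reach another. Conversely, suppose $a_j$ reaches $a_{j'}$ with $j\ne j'$. Replace $a_j$ by its successor if it is $\bot_j$, and replace $a_{j'}$ by its predecessor if it is $\top_{j'}$. The resulting two nodes define a realized jump from above $a$ to below $a$.

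The transversals $(\bot_j)_j$ and $(\top_j)_j$ are antichains. Extend them to a maximal chain $a^0<a^1<\dots<a^p$ of antichains in the componentwise order. Let $Y^i$ be the block of gaps above $a^{i-1}$ and below $a^i$.

\medskip\noindent\emph{The blocks have small total diameter.}
Fix $e\in Y^i$. Let $R$ be the set of gaps reached from $e$ by steps and realized jumps inside $Y^i$. Together with the gaps above $a^i$, it forms the set of gaps above some transversal $a$ with $a^{i-1}\le a<a^i$. No realized jump leaves this set, because $a^{i-1}$ and $a^i$ are antichains. So $a$ is an antichain. Maximality gives $a=a^{i-1}$, that is, $R=Y^i$.

For each $i$, take an ordered pair of gaps that attains $\diam(Y^i)$. Join it inside $Y^i$ by steps and realized jumps, using as few jumps as possible. For each of these jumps, from $e$ to $f$ say, fix a simple $e^-$--$f^+$ path in $G$ as its \emph{witness}. Order all the jumps by decreasing $i$, and for equal $i$ in the order in which they are used.

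Suppose that the witnesses of a jump $e_1\to f_1$ and a later jump $e_2\to f_2$ share a node. Then $e_1^-$ reaches $f_2^+$. We claim that $e_1$ and $f_2$ are on the same lane. Otherwise $e_1\to f_2$ is a realized jump. If the two jumps belong to the same block, this saves a jump. If they belong to different blocks, it crosses an antichain downward. Both are impossible.

It follows that no node lies on three witnesses. For three such jumps in order, the claim would put $f_2,e_1,f_3,e_2$ on one lane, but $e_2$ and $f_2$ are on different lanes. So each arc of $G$ lies on at most two witnesses. A jump is no longer than its witness, and therefore
\[
\sum_i\diam(Y^i)\le2b.
\]

\medskip\noindent\emph{Selecting few blocks.}
Let $a_j$ be a non-dummy entry of an antichain $a$. Its strong component contains no node of another lane $j'$, since such a node is comparable with $a_{j'}$. Hence the component is a segment of lane $j$. For each such component, fix one given path that meets it, and call this path its \emph{owner}.

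The \emph{label} of an antichain records, for each lane, the owner of the component of its entry, or the symbol $\bot$ or $\top$ if the entry is a dummy. There are at most $N$ labels. Divide $a^0,\dots,a^p$ into \emph{runs} as follows. A run starts at the first unused antichain and ends at the last antichain that has the same label. Different runs start with different labels, so there are at most $N$ runs. Let $Y_1,\dots,Y_m$ be the blocks $Y^i$ that lie between the end of one run and the start of the next. Then $m<N$, and (a) holds.

\medskip\noindent\emph{The pieces.}
Mark the first and last antichain of each run, and mark the strong components of their non-dummy entries. For consecutive marked antichains $a<a'$, let $X(a,a')$ be the set of nodes that lie strictly between them on their lanes and are in no marked component. A marked component is an interval containing an entry of a marked antichain. So if it has a node strictly between $a$ and $a'$, then it contains an entry of $a$ or $a'$.

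We use the following observation twice.
\begin{quote}
$(*)$ If $a_j$ reaches $z$ and $z$ reaches $a'_{j'}$, and $z$ is in the strong component of neither, then $z\in X(a,a')$.
\end{quote}
Indeed, let $z$ be on lane $h$. If $z$ reached $a_h$, then so would $a_j$. This would force $h=j$ and put $z$ in the component of $a_j$. So $z$ is higher than $a_h$ and outside its component. The argument for $a'$ is symmetric.

There are three kinds of pieces.
\begin{itemize}
\item Each marked component, in lane order, is a piece. There are at most $2wN$ of them.

\item Suppose $a<a'$ begin and end a run. Each nonempty intersection of $X(a,a')$ with a lane is a piece, which we call a \emph{stretch}. Stretches are segments, and there are at most $wN$ of them.

\item Suppose $a<a'$ bound a block $Y_r$. By $(*)$, a path of $G$ with both ends in $X(a,a')$ stays in this set. Each given path therefore meets the set in a single subpath, if at all. These subpaths are pieces, and there are at most $KN$ of them in total.
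\end{itemize}
The pieces partition the nodes, and (b) holds.

\medskip\noindent\emph{Rerouting.}
Attach the copies of the two end nodes to each path, at no cost. These copies are never deleted.

First consider a marked component $C$, and let $b_C$ be the cost of the arcs of $G$ inside it. Each path that meets $C$ does so in a single subpath. Delete this subpath from every path other than the owner. In the owner, replace it by all of $C$ in lane order. Any two nodes of $C$ are within distance $b_C$ of each other, so the total cost rises by at most $2b_C$.

Next delete the nodes of all stretches from all paths. This does not raise the cost. A stretch lies on its lane between the components $C$ and $C'$ of two entries $a_j$ and $a'_j$. Since $a$ and $a'$ have the same label and $a_j\ne a'_j$, neither entry is a dummy, and $C$ and $C'$ have the same owner. The components are distinct and $C$ reaches $C'$, so the owner visits $C$ first. By $(*)$, every node that it originally visited between them belongs to a stretch and has been deleted. We can therefore insert the stretch between $C$ and $C'$ at no cost.

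The paths are now lists of pieces between their copied end nodes. Only pieces of the third kind can have positive cost, and they avoid the marked components. So $\sum_Cb_C\le b-b'$. The new paths cost at most $b+2(b-b')$, of which $b'$ is spent inside pieces. This proves (c).
\end{proof}

It remains to apply the lemma recursively.

\begin{lemma}\label{lem:recursion}
Let $B$ have at most $w$ lanes, and let at most $K$ paths of total $d_{F(B)}$-cost $b\le\Lambda$ partition its nodes. Suppose $\mu(w,K)\le M$. Then there is a plan on $B$ of size at most $\mu(w,K)$ with one list for each path. Each list starts at the first node of its path and ends at the last. The links have total length at most $3b$. If the plan has $T$ boxes, its price is at most $32wb+2(T-1)\Lambda/M$.
\end{lemma}
\begin{proof}
We use induction on $w$. There are no boxes with $w=0$. Let $N$ and $K'$ be as in \eqref{eq:size}, and note that $N\le M$.

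Apply Lemma \ref{lem:untangle}, and then apply Lemma \ref{lem:children}(b) to the blocks $Y_r$. The resulting blocks with nonempty interior give at most $N$ node-disjoint children of $B$. Their total price is at most $32b$, plus $2\Lambda/M$ for each child.

Cut the pieces that are segments at the ends of the traces of these children. This creates at most $2wN$ more pieces, and the new connections are free. There are now at most $K'$ pieces. Each of them either lies inside one child, or is a segment of $B$ that avoids all the children.

The pieces inside a child $B_c$ partition its nodes into at most $K'$ paths. Let $b_c$ be their cost in $d_{F(B_c)}$. Since $F(B_c)\supseteq F(B)$, we have $\sum_cb_c\le b'\le b$. Each child has at most $w-1$ lanes, and $\mu(w-1,K')\le M$, so induction gives a plan on it.

Attach these plans below $B$. In the lists of Lemma \ref{lem:untangle}(c), replace each piece inside a child by its list in the plan of that child. Regard the copied end nodes as one-node segments of $B$. Every lane of $B$ is a concatenation of traces and remaining pieces, so the result is a plan.

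Its size is at most $1+2K+K'+N\mu(w-1,K')=\mu(w,K)$. A connection made at $B$ becomes a link measured with an arc set that contains $F(B)$, so it does not get longer. The total link length is thus at most $3(b-b')+3\sum_cb_c\le3b$. Finally, the price is at most
\[
32b+32(w-1)\sum_cb_c+2(T-1)\Lambda/M\le32wb+2(T-1)\Lambda/M.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plan}]
Remove the terminals from an optimal solution whose inner nodes partition $U$. Apply Lemma \ref{lem:recursion} to $B_0$ and the nonempty remaining paths, with $w=\ell$ and $K=k$. Then put the terminals back. The new links are no longer than the removed arcs, so all links together have length at most $3\,\OPT\le3\Lambda$. Since $T\le M$, the price is at most $(32\ell+2)\Lambda$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
For (a), use the zero-one metric from the introduction. The walks exist exactly when $\OPT=0$, and this holds exactly when the algorithm of Theorem \ref{thm:main} returns a solution of cost zero.

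For (b), reject unless the prescribed elements of each color form a chain. Add a least element and a greatest element to the poset. For each color, list the least element, the prescribed elements in increasing order, and the greatest element. The consecutive entries of these lists form $k+p$ pairs.

An extension of the coloring gives increasing walks between these pairs that cover the poset. Conversely, given such walks, concatenate those of each color to get a chain. Give each uncolored element the color of some chain that contains it. So (b) follows from (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slow}]
Let $n_0(k)$ be the least $n$ for which $r(n)$ is at least the ratio of Theorem \ref{thm:main}. If $n\ge n_0(k)$, use that theorem. Otherwise find an optimal solution by enumeration, which takes fixed-parameter time.
\end{proof}

Friggstad \cite{friggstad} also considers minimizing the cost of the most expensive path. This objective is within a factor $k$ of the total cost. So Theorem \ref{thm:main} gives an $O(k^3)$-approximation for it in fixed-parameter time, with prescribed pairs.

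\section{Future Directions}\label{sec:future}

We have not obtained a constant ratio in fixed-parameter time. Our analysis loses one factor of $k$ by removing the lanes one at a time, and another in Lemma \ref{lem:realize}, where an arc may be used $O(k)$ times. Can the guarantee $\alpha+\epsilon$ of \cite{li} be achieved with an exponent that is independent of $k$?

The right dependence on $k$ in the running time is also open. Our algorithm runs in polynomial time for a slowly growing number of salesmen, while the hardness result of \cite{friggstad} starts at polylogarithmic $k$. An algorithm with $g(k)=2^{k^{O(1)}}$ would determine the threshold up to the exponent of the logarithm. We do not know whether one exists, even for the problems of Corollary \ref{cor:cover}.

\begin{thebibliography}{99}
\bibitem{ct} M. Christalla and V. Traub. Approximation algorithms for Asymmetric Multi-Path TSP. arXiv:2611.26188, 2026.
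\bibitem{dilworth50} R. P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics} 51, 1950.
\bibitem{dilworth60} R. P. Dilworth. Some combinatorial problems on partially ordered sets. \emph{Proceedings of Symposia in Applied Mathematics} 10, 1960.
\bibitem{fs} U. Feige and M. Singh. Improved approximation ratios for traveling salesperson tours and paths in directed graphs. \emph{APPROX}, 2007.
\bibitem{friggstad} Z. Friggstad. Multiple traveling salesmen in asymmetric metrics. \emph{APPROX}, 2013. arXiv:1112.2930.
\bibitem{hy} M. Hajiaghayi and C. Yun. A common improved bound for Asymmetric TSP and Path TSP. arXiv:2611.18498, 2026.
\bibitem{jc} P. Jeavons and M. Cooper. Tractable constraints on ordered domains. \emph{Artificial Intelligence} 79, 1995.
\bibitem{li} H. Li. Reducing Asymmetric Path TSP to Asymmetric TSP. arXiv:2611.21453, 2026.
\bibitem{seymour} P. D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica} 15, 1995.
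\bibitem{slivkins} A. Slivkins. Parameterized tractability of edge-disjoint paths on directed acyclic graphs. \emph{SIAM Journal on Discrete Mathematics} 24, 2010.
\bibitem{stv} O. Svensson, J. Tarnawski and L. A. V\'egh. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. \emph{Journal of the ACM} 67, 2020.
\bibitem{tv} V. Traub and J. Vygen. An improved approximation algorithm for the asymmetric traveling salesman problem. \emph{SIAM Journal on Computing} 51, 2022.
\bibitem{vygen} J. Vygen. Better approximation guarantee for Asymmetric TSP. arXiv:2603.14334, 2026.
\end{thebibliography}

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{lem:initial}}

Add a node $o$ to the complete digraph on $U$. Give each arc leaving $o$ cost zero and each arc entering $o$ cost $\Lambda/k$. Joining the inner parts of the optimal paths through $o$ gives a closed spanning walk of cost at most $\OPT+\Lambda\le2\Lambda$.

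The ATSP algorithm therefore finds a closed spanning walk of cost at most $2\alpha\Lambda$. This walk enters $o$ at most $2\alpha k$ times. Cut it at $o$, and shortcut all but one occurrence of each node. \qed

\subsection{Proof of Lemma \ref{lem:realize}}

For each given walk, keep the arcs between different strong components of $F$. Replace its part inside each component by a simple path with the same ends. This gives an $s_i$--$t_i$ path of cost at most $d(F)$. Every component is still met by one of the $k$ paths.

Consider a component $C$ and a visited node $v\in C$. Since $F_0\subseteq F$, each of the at most $\ell$ initial paths meets $C$ in a possibly empty subpath. These subpaths cover $C\cap U$ and cost at most $d(F[C])$ together. Join them into a closed walk through $v$, using at most $\ell+1$ simple paths in $F[C]$. This walk costs at most $(\ell+2)d(F[C])$.

Insert such a closed walk for every component, and shortcut. All nodes are visited, and the total cost is at most $k\,d(F)+(\ell+2)d(F)$. \qed

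\end{document}
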